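\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb H}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hl}{\operatorname{holink}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A Serre spectral sequence for the intersection homology of stratified fibrations and neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a first quadrant spectral sequence for the intersection homology of a stratified fibration over any homotopically stratified space with locally contractible strata. The base need not be locally compact or finite dimensional, and its strata need not be manifolds. We then give necessary and sufficient conditions for intersection homology over a neighborhood of a pure subset to be computed on that subset, with compact and with closed supports.
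\end{abstract}

\tableofcontents

\section{Introduction}

The Serre spectral sequence computes the homology of a fibration from the ordinary homology of the base, and it asks almost nothing of the base. Its known analogues in intersection homology ask a good deal more. Given a stratified fibration $p:E\to X$, Friedman \cite[Theorem 3.5]{F} constructs a complex of sheaves $\mc{IZ}^*_E$ on $X$ whose stalk cohomology is $IH^c_*(E,E-p^{-1}(x))$. If $X$ is paracompact, locally compact and finite dimensional, its hypercohomology spectral sequences abut to $IH^c_*(E)$ and to the fiberwise compact groups $IH^{fc}_*(E)$. If $X$ is a manifold homotopically stratified space (MHSS), the coefficients are locally constant along strata.

Friedman applies this to a pure subset $Y$ of an MHSS and a nearly stratum-preserving deformation retract neighborhood (NSDRN) $N$ of $Y$. Let $M$ be the mapping cylinder of $\hl_s(N,Y)\to Y$. His spectral sequences for $N$ come from isomorphisms
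\begin{equation}\label{E: friedman}
IH^c_*(N)\cong IH^c_*(M),\qquad IH^\infty_*(N)\cong IH^\infty_*(N,N-Y)\cong IH^{fc}_*(M,M-Y).
\end{equation}
For closed supports he also assumes that $N$ is outwardly stratified tame \cite[Corollary 6.4, Theorem 6.15]{F}.

The hypotheses on the base cannot simply be deleted from these statements. For the identity map of the Hilbert cube, $\mc{IZ}^*_E$ has no cohomology at all, although $H_0(E)=\Z$. For the identity map of a closed interval, its cohomology is not locally constant. We show that both difficulties disappear if one uses different local groups.

By an \emph{HSS} we mean a homotopically stratified metric space in the sense of Quinn, with finitely many strata, each locally contractible. For instance, the strata may be arbitrary ANRs. The open cone $cL_x$ on the local homotopy link at $x$ maps to $X$, and we write $E_{cL_x}$ for the pullback of $E$ to this cone.

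\begin{theorem}\label{T: A}
Let $p:E\to X$ be a stratified fibration over an HSS. For any perversity and coefficients, the groups
$$\mc{IH}_b(x)=\varprojlim_{W\ni x}IH^c_b(p^{-1}(W))\cong IH^c_b(E_{cL_x})$$
form a constructible coefficient system on $X$, and there is a first quadrant spectral sequence
$$E^2_{a,b}=H_a(X;\mc{IH}_b)\Longrightarrow IH^c_{a+b}(E).$$
If $X$ is locally compact and separable, of finite dimension or not, there is also a first quadrant spectral sequence
$$E^2_{a,b}=H^\infty_a(X;\mc{IH}_b)\Longrightarrow IH^{fc}_{a+b}(E).$$
The same holds for pairs of stratified fibrations.
\end{theorem}

The $E^2$ terms are defined by singular chains on $X$; see Section \ref{S: exit}. When $X$ has one stratum, they are ordinary homology groups with local coefficients in the intersection homology of the fiber.

We next ask for which neighborhoods \eqref{E: friedman} holds. An open subset of an HSS is an HSS, so we may forget the ambient space and consider a pure subset $Y$ of an HSS $N$. No retraction of $N$ is assumed. There is still a comparison map $g:M\to N$, and we write $E_M$ for the pullback of a fibration along it. Let $S_k=N_k-Y$ be the part of the $k$th stratum outside $Y$.
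\begin{itemize}
\item We call $N$ \emph{inwardly acyclic} if each evaluation $\hl(Y\cup S_k,Y)\to S_k$, $\omega\mapsto\omega(1)$, is an isomorphism on homology for every local coefficient system on $S_k$.
\item We call a locally compact separable $N$ \emph{outwardly acyclic} if, for each $k$ and every local coefficient system on $S_k$, the complex of singular chains in $S_k$ that are locally finite in $N$ is exact.
\end{itemize}
Both conditions concern only ordinary homology.

\begin{theorem}\label{T: B}
Let $Y$ be a pure subset of an HSS $N$.
\begin{enumerate}
\item $N$ is inwardly acyclic if and only if $IH^c_*(E_M)\to IH^c_*(E)$ is an isomorphism for all stratified fibrations $p:E\to N$, all perversities and all coefficients.
\item Let $N$ be locally compact and separable. Then $N$ is outwardly acyclic if and only if $IH^{fc}_*(E)\to IH^{fc}_*(E,E-p^{-1}(Y))$ is an isomorphism for all such data.
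\item If, in addition, $N$ is finite dimensional and the $S_k$ are homology manifolds, then $N$ is inwardly acyclic if and only if it is outwardly acyclic.
\end{enumerate}
In (1) and (2) it suffices to test the skeleta $E=N^k$.
\end{theorem}

Thus, in an MHSS, a single condition is necessary and sufficient for either half of \eqref{E: friedman} to hold for an open neighborhood and its skeleta. Every open NSDRN satisfies it. So do some neighborhoods that are neither NSDRNs nor outwardly stratified tame (Example \ref{X: mazur}). The resulting spectral sequences are listed in Corollary \ref{C: nbhd}.

Finally, Friedman asks for the weakest conditions on the base under which his sheaves are locally constant along strata \cite[\S3.2]{F}. We answer this within the class of locally compact finite dimensional HSSs.

\begin{theorem}\label{T: C}
Let $X$ be a locally compact, separable, finite dimensional HSS. The complex $\mc{IZ}^*_E$ is cohomologically locally constant on each stratum, for every stratified fibration $E\to X$, if and only if the singular local homology sheaves of each stratum are locally constant.
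\end{theorem}

The main obstacle to Theorem \ref{T: A} is that a point need not have any neighborhood over which the intersection homology equals the local group. Only the inverse system over all neighborhoods is well behaved, so there are no good covers to work with. We therefore dualize chains into a large injective group $J$. This turns inverse systems into stalks, and it produces a complex of sheaves that is bounded below, so no dimension hypothesis is needed. Keeping track of the action of $\operatorname{End}(J)$ allows us to dualize back without any finite generation hypothesis.

\subsection{Outline}

Section \ref{S: bg} fixes terminology. Theorem \ref{T: A} is proved in Section \ref{S: fib}, Theorem \ref{T: B} in Section \ref{S: nbhd}, and Theorem \ref{T: C} in Section \ref{S: IZ}. Section \ref{S: ex} contains examples. In particular, it shows that neither of Quinn's two axioms can be omitted from Theorem \ref{T: A}. We make no such claim for local contractibility of the strata, which our proof uses. The point-set constructions involving $M$ are deferred to Section \ref{S: cyl}.

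\begin{remark}[Relation to earlier work]
Friedman obtained spectral sequences whose $E^2$ terms are homology groups of the base in \cite{F03}, for regular neighborhoods of bottom strata of PL pseudomanifolds, and in \cite{F05}, for ``cylindrical'' neighborhoods of triangulable subsets of MHSSs. In \cite{F} he removed these restrictions at the price of passing to sheaf cohomology. Theorem \ref{T: A} and Corollary \ref{C: nbhd} need neither restriction. The sequel \cite{F09} proves Poincar\'e duality on MHSSs that have enough approximate tubular neighborhoods; we use neither that result nor such neighborhoods.

The comparison of a neighborhood with a holink cylinder goes back to Chapman and Quinn; see \cite{Q} and \cite[Appendix]{F03}. The description of constructible coefficients by exit paths is due to MacPherson and was developed in \cite{Tr,Wo,Lu,CP,PT}. Our exit simplices are those of \cite[Appendix A]{Lu}, and Lemma \ref{L: resolution} is an elementary counterpart for HSSs of results proved in \cite{Lu,PT} for conically stratified spaces. Inward acyclicity says that certain maps are acyclic in the sense of \cite{HH}. Theorem \ref{T: B}(3) is a homological relative of the duality between forward and reverse tameness of manifold ends \cite{Q,HR}. Lemma \ref{L: descent} is a standard descent argument, and Lemma \ref{L: dual} is the usual double centralizer argument.
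\end{remark}

\section{Background and Basic Terminology}\label{S: bg}

\subsection{Intersection homology}

We follow the conventions of \cite[\S2]{F}. A \emph{filtered space} is a Hausdorff space $X$ with closed skeleta $\emptyset=X^{-1}\subset\dots\subset X^n=X$. Its strata are the sets $X_k=X^k-X^{k-1}$, and the indices are only labels. A perversity satisfies $\bar p(k)\le\bar p(k+1)\le\bar p(k)+1$ and may take negative values. A singular $i$-simplex is \emph{allowable} if, for each $k\geq1$, the preimage of $X_{n-k}$ lies in the $(i-k+\bar p(k))$-skeleton of $\Delta^i$. The complex $IC^c_*(X)$ consists of the finite chains $\xi$ such that all simplices of $\xi$ and $\partial\xi$ are allowable \cite{Ki}.

Coefficients may be of any of the kinds listed in \cite[\S2.1.1]{F}: constant, a local system on the top stratum, or a system $\mc G_0$ as in \cite{F07}. Filtrations and coefficients on subspaces and pullbacks are always the induced ones. We use the following facts.
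\begin{itemize}
\item[(I1)] Stratum-preserving homotopy equivalences induce isomorphisms on $IH^c_*$ \cite{F03,F07}.
\item[(I2)] For open sets $V,W$, the inclusion $IC^c_*(V)+IC^c_*(W)\to IC^c_*(V\cup W)$ is a quasi-isomorphism \cite[Proposition 2.9, Corollary 2.10]{F07}.
\item[(I3)] Let $\xi$ be a locally finite allowable chain, only finitely many of whose simplices meet a given closed set. Then there is a finite allowable chain $\zeta$ such that $\xi-\zeta$ is supported off that set \cite[proof of Lemma 3.1]{F}.
\end{itemize}

Let $p:E\to X$ be a map from a filtered space to a locally compact separable metric space. Then $IC^{fc}_*(E)$ is the complex of possibly infinite allowable chains in which only finitely many simplices meet $p^{-1}(K)$, for each compact $K\subset X$. If $E$ is a closed subspace of $X$, this is $IC^\infty_*(E)$. Choose compact sets $K_i\subset\operatorname{int}K_{i+1}$ with union $X$. By (I3),
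\begin{equation}\label{E: fc}
IC^{fc}_*(E)=\varprojlim_i\, IC^c_*(E)/IC^c_*(p^{-1}(X-K_i)).
\end{equation}
The maps in this tower are onto, so the corresponding formula holds for pairs.

\subsection{Stratified fibrations and their pullbacks}

A homotopy into a filtered space is \emph{stratum-preserving} if each of its tracks lies in one stratum. A map $p:E\to X$ of filtered spaces is a \emph{stratified fibration} if every stratum-preserving homotopy into $X$ has a stratum-preserving lift with any prescribed initial lift. A \emph{pair} of stratified fibrations is a pair $(E,E')$ such that both $p$ and $p|E'$ are stratified fibrations. If $A$ is a union of components of strata of $X$, then $A\to X$ and $p^{-1}(A)\to X$ are stratified fibrations.

Fix a pair $(E,E')$, where $E'$ may be empty. For any map $\phi:A\to X$ from a Hausdorff space, put
$$E_A=A\times_XE,\qquad C_*(A)=IC^c_*(E_A,E'_A),\qquad h_*(A)=H_*(C_*(A)).$$
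These are functors of spaces over $X$.

\begin{lemma}\label{L: lift}
Let $\phi:B\to X$ be a map, and let $D:B\times I\to B$ deform $B$ into a subspace $A$, keeping $A$ inside itself. If $\phi D$ is stratum-preserving, then $h_*(A)\to h_*(B)$ is an isomorphism.
\end{lemma}
\begin{proof}
Lift the homotopy $E_B\times I\to X$, $(b,e,t)\mapsto\phi D(b,t)$, to a stratum-preserving homotopy $\tilde D$ into $E$ that starts at $e$. Then $(D,\tilde D)$ is a stratum-preserving deformation of $E_B$ into $E_A$ keeping $E_A$ inside itself. Hence $E_A\to E_B$ is a stratum-preserving homotopy equivalence. The same is true for $E'$. Apply (I1) and the five lemma.
\end{proof}

\begin{corollary}\label{C: trivial}
Suppose that a subset $O$ of a stratum can be contracted within that stratum to a point $x$. Then $h_*(V)\cong IH^c_*(V\times(E_x,E'_x))$, naturally in subsets $V\subset O$.
\end{corollary}
\begin{proof}
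Map $V\times I$ to $X$ by the contraction, and apply the lemma to the inclusions of its two ends.
\end{proof}

\subsection{Homotopically stratified spaces}

For $Y\subset X$, let $\hl(X,Y)$ be the space of paths $\omega$ in $X$ with $\omega^{-1}(Y)=\{0\}$. Let $\hl_s(X,Y)$ be the subspace of those for which $\omega((0,1])$ lies in one stratum. It is filtered by the position of $\omega(1)$. We call a homotopy \emph{nearly stratum-preserving} if it is stratum-preserving at times $t>0$.

An \emph{HSS} is a filtered metric space $X$ with the following properties.
\begin{itemize}
\item For $i<k$, some neighborhood of $X_i$ in $X_i\cup X_k$ has a nearly stratum-preserving deformation into $X_i$, rel $X_i$, within $X_i\cup X_k$.
\item For $i<k$, the map $\hl(X_i\cup X_k,X_i)\to X_i$, $\omega\mapsto\omega(0)$, is a fibration.
\item Each stratum is locally contractible: within the stratum, every neighborhood of a point contains a smaller one whose inclusion is null-homotopic.
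\end{itemize}
The first two are Quinn's axioms \cite{Q}. We take the metric $d$ to have values less than $1$. A subset is \emph{pure} if it is a closed union of components of strata. Pure subsets of an HSS are HSSs. So are open subsets, by shrinking paths; compare \cite[Lemma 2.4]{Q} and \cite[Proposition 3.4]{F05}.

We use Quinn's axioms through two theorems of Quinn \cite[Proposition 3.2]{Q} and Hughes \cite[\S6]{Hug}. Let $Y\subset X$ be pure.
\begin{itemize}
\item[(H1)] There are an open neighborhood $U$ of $Y$ and a nearly stratum-preserving homotopy $R:U\times I\to X$, fixed on $Y$, with $R(x,1)=x$ and $R(x,0)\in Y$.
\item[(H2)] The evaluation $\hl_s(X,Y)\to Y$ at $0$ is a stratified fibration.
\end{itemize}
We write $R_x=R(x,\cdot)$ and $r(x)=R(x,0)$. If one can take $U=X$, then $X$ is an NSDRN of $Y$.

\subsection{Holink cylinders}

Let $M=Y\amalg(\hl_s(X,Y)\times(0,1))$. Define $\pi:M\to Y$ and $\tau:M\to[0,1)$ by $\pi(\omega,t)=\omega(0)$ and $\tau(\omega,t)=t$, and by $\pi(y)=y$ and $\tau(y)=0$ for $y\in Y$. We give $M$ the teardrop topology. This is the coarsest topology for which $\hl_s(X,Y)\times(0,1)$ is an open subspace and $(\pi,\tau)$ is continuous. When $Y=X^k$ and $x\in X_k$, the fiber $\pi^{-1}(x)$ is the cone $cL_x$ on the \emph{local holink} $L_x$, which consists of the paths in $\hl_s(X,X^k)$ that start at $x$.

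The formula $f(x)=(R_x,d(x,Y))$, together with the identity on $Y$, defines a continuous map $f:U\to M$.

\begin{proposition}\label{P: cyl}
\begin{enumerate}
\item The map $\pi$ is a stratified fibration, and lifts can be chosen to preserve $\tau$.
\item There is a map $g:M\to X$ that is the identity on $Y$ and has the form $g(\omega,t)=\omega(\lambda(\omega,t))$, with $\lambda$ continuous and positive. It satisfies $d(g(m),\pi(m))\le\tau(m)$.
\item There is an open neighborhood $M'$ of $Y$ in $M$ with $g(M')\subset U$ such that $gf:U\to X$ and $fg:M'\to M$ are homotopic to the inclusions. The homotopies are stratum-preserving, fix $Y$, and keep the complement of $Y$ off $Y$. The first moves each $x$ along $R_x$.
\item If $U=X$, then evaluation at $1$ is a stratum-preserving homotopy equivalence $\hl_s(X,Y)\to X-Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
The proof is given in Section \ref{S: cyl}.
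\end{proof}

We regard $M$ and its subspaces as spaces over $X$ by means of $g$. Lifting first to $M$ and then to $E$ shows that $E_M\to Y$ is a stratified fibration.

\section{Intersection homology of stratified fibrations}\label{S: fib}

Throughout this section, $(E,E')$ is a pair of stratified fibrations over an HSS $X$. A sheaf is \emph{constructible} if it is locally constant on each stratum. No finiteness of the stalks is required.

For an infinite cardinal $\kappa$, let $J$ be the direct sum of $\kappa$ copies of $\Q\oplus\Q/\Z$, and let $\Lambda=\operatorname{End}(J)$. For an abelian group $A$, put $A^\vee=\Hom(A,J)$. This is an exact functor to $\Lambda$-modules, and $A^\vee=0$ only if $A=0$. The size of $\kappa$ will matter only when we dualize back.

\subsection{The local groups}

We regard inverse systems of groups as objects of the abelian category of pro-groups.

\begin{lemma}\label{L: germ}
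Let $Y\subset X$ be pure, and let $K,A\subset Y$. Then $g$ induces a pro-isomorphism
$$\{h_*(O-A)\}_O\to\{h_*(W-A)\}_W,$$
where $O$ and $W$ run over the open neighborhoods of $K$ in $M$ and in $X$.
\end{lemma}
\begin{proof}
Consider
$$M'\xrightarrow{g}U\xrightarrow{f}M\xrightarrow{g}X,$$
and regard each term as a space over $X$ by the composite map. Each term gives an inverse system indexed by the neighborhoods of $K$, and the arrows give three morphisms of these systems. If the two composites of consecutive morphisms are isomorphisms, then all three morphisms are.

Let $\Phi:M'\times I\to M$ be the homotopy from the inclusion to $fg$, and map $M'\times I$ to $X$ by $g\Phi$. Since $\Phi$ fixes $K$, every $O$ contains $\Phi(O'\times I)$ for some neighborhood $O'$ of $K$. So $\Phi$ induces a morphism
$$\{h_*((O-A)\times I)\}\to\{h_*(O-A)\}.$$
By Lemma \ref{L: lift}, both end inclusions into $(O-A)\times I$ induce isomorphisms on $h_*$. On one end the displayed morphism is the identity. It is therefore an isomorphism on the other end, where it is induced by $fg$. The argument for $gf$ is the same.
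\end{proof}

\begin{corollary}\label{C: germ}
Let $Y\subset X$ be pure, and let $y\in Y$.
\begin{enumerate}
\item The system $\{h_*(W)\}_{W\supset Y}$ is pro-isomorphic to $h_*(M)$, compatibly with the maps to $h_*(X)$.
\item The maps $\{h_*(\pi^{-1}V)\}\leftarrow\{h_*(O)\}\to\{h_*(W)\}$ are pro-isomorphisms, where $V,O,W$ run over the open neighborhoods of $y$ in $Y,M,X$.
\item The map $h_*(M,M-y)\to h_*(X,X-y)$ is an isomorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $V\subset Y$ be open and let $\delta:V\to(0,1]$ be continuous. By rescaling $\tau$ and using Lemma \ref{L: lift}, we see that $\{m\in\pi^{-1}V\mid\tau(m)<\delta(\pi m)\}$ has the same $h_*$ as $\pi^{-1}V$. Sets of this form are cofinal among the neighborhoods of $y$. By paracompactness, those with $V=Y$ are cofinal among the neighborhoods of $Y$. Together with Lemma \ref{L: germ}, this gives (1) and (2). For (3), take $K=\{y\}$ with $A=\emptyset$ and with $A=\{y\}$, and use the five lemma and excision.
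\end{proof}

Let $\mc C^*$ be the sheafification of $W\mapsto C_*(W)^\vee$. Its cohomology sheaf $\mc H^b$ is the sheafification of $W\mapsto h_b(W)^\vee$.

\begin{proposition}\label{P: local}
For each $x\in X$, the system $\{h_b(W)\}_{W\ni x}$ is pro-isomorphic to the group $h_b(cL_x)$, and hence to its own limit $\mc{IH}_b(x)$. The sheaf $\mc H^b$ is constructible, and $\mc H^b_x=\mc{IH}_b(x)^\vee$.
\end{proposition}
\begin{proof}
Let $x\in X_k$, and form $M$ with $Y=X^k$. Let $\mc H_M$ be the sheaf on $M$ associated to $O\mapsto h_b(O)^\vee$. Let $\mc H_\pi$ be the sheaf on $Y$ associated to $V\mapsto h_b(\pi^{-1}V)^\vee$. There are natural maps $g^*\mc H^b\to\mc H_M\leftarrow\pi^*\mc H_\pi$. By Corollary \ref{C: germ}(2), they are isomorphisms at the points of $Y$. Thus $\mc H^b|_Y\cong\mc H_\pi$.

Choose an open neighborhood $V_0$ of $x$ in $X_k$ that contracts to $x$ in $X_k$. Let $(F,F')$ be the pullback of $(E,E')$ to $cL_x$. Corollary \ref{C: trivial}, applied to $(E_M,E'_M)\to Y$, gives maps
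$$h_b(\pi^{-1}V)\cong IH^c_b(V\times(F,F'))\to IH^c_b(F,F')=h_b(cL_x)$$
that are natural in $V\subset V_0$. The projection is onto when $V\neq\emptyset$. If $V'\to V$ is null-homotopic, the kernel for $V'$ maps to zero in the kernel for $V$. By local contractibility, the projection is therefore a pro-isomorphism as $V$ shrinks to any point of $V_0$. So $\mc H_\pi$ is constant on $V_0$, and Corollary \ref{C: germ}(2) gives the remaining statements.
\end{proof}

\subsection{Homology with constructible coefficients}\label{S: exit}

Let $e_0,\dots,e_a$ be the vertices of $\Delta^a$. The \emph{level} of a point of $\Delta^a$ is the index of its last nonzero barycentric coordinate. A singular simplex $\sigma:\Delta^a\to X$ is an \emph{exit simplex} if the stratum containing $\sigma(u)$ depends only on the level of $u$. Faces of exit simplices are exit simplices.

A \emph{constructible coefficient system} $\mc G$ assigns a group $\mc G(x)$ to each point $x$. It assigns a homomorphism $\gamma^*:\mc G(y)\to\mc G(x)$ to each exit $1$-simplex $\gamma$ from $x$ to $y$. Constant paths must act as the identity, and the edges of each exit $2$-simplex must give a commutative triangle. On each stratum, $\mc G$ is an ordinary local system. Put
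$$\mathsf S_a(X;\mc G)=\bigoplus_{\sigma}\mc G(\sigma(e_a)),$$
where $\sigma$ runs over the exit $a$-simplices. The boundary is the usual alternating sum, with the coefficient of the last face transported along the last edge of $\sigma$. The homology of this complex is $H_*(X;\mc G)$. Locally finite sums give $H^\infty_*(X;\mc G)$.

A \emph{chain theory} on $X$ is a functor $W\mapsto A_*(W)$ from open sets to nonnegatively graded chain complexes with the following properties. It takes $\emptyset$ to $0$, inclusions to injections, and directed unions to directed unions. Moreover, the total complex of
$$A_*(V\cap W)\to A_*(V)\oplus A_*(W)\to A_*(V\cup W)$$
is exact for all $V$ and $W$. By (I2), $C_*$ is a chain theory.

\begin{lemma}\label{L: MV}
The functor $W\mapsto\mathsf S_*(W;\mc G)$ is a chain theory.
\end{lemma}
\begin{proof}
Only the last property needs proof. Let $P_*(a)$ be the integral chain complex of affine simplices $[v_0,\dots,v_m]$ in $\Delta^a$ whose vertices have nondecreasing levels. Its reduced homology vanishes, since $e_0$ can be inserted as a first vertex.

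Let $\sigma$ be an exit $a$-simplex with coefficient $z\in\mc G(\sigma(e_a))$. The composite of $\sigma$ with a generator of $P_*(a)$ is an exit simplex. For $v\in\Delta^a$, put $z_v=(\sigma[v,e_a])^*z$. The triangle $[v,w,e_a]$ shows that $(\sigma[v,w])^*z_w=z_v$ whenever $[v,w]$ is a generator. Hence
$$[v_0,\dots,v_m]\mapsto z_{v_m}\cdot\sigma[v_0,\dots,v_m]$$
is a chain map $P_*(a)\to\mathsf S_*(X;\mc G)$. These chain maps are compatible with passage to the faces of $\sigma$.

The barycentric subdivision of $\Delta^a$ lies in $P_*(a)$ when barycenters are ordered by increasing dimension. Since the $P_*(a)$ are acyclic, the usual inductive construction of a chain homotopy from subdivision to the identity can be carried out in them. We obtain a subdivision operator on $\mathsf S_*(X;\mc G)$ and a chain homotopy from it to the identity, neither of which enlarges supports. By iterated subdivision, $\mathsf S_*(V\cup W)/(\mathsf S_*(V)+\mathsf S_*(W))$ is exact.
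\end{proof}

\begin{lemma}\label{L: cone}
The inclusion $\iota$ of the chains on the $0$-simplex $x$ is a pro-isomorphism from $\mc G(x)$, placed in degree $0$, to $\{H_*(W;\mc G)\}_{W\ni x}$.
\end{lemma}
\begin{proof}
Given $W$, we first find a neighborhood $V$ of $x$ and a nearly stratum-preserving homotopy $c:V\times I\to W$ with $c(v,1)=v$ and $c(v,0)=x$. Let $x\in X_k$ and $Y=X^k$. Choose $\epsilon$ so that $W$ contains the $2\epsilon$-ball about $x$. Choose a neighborhood $V_0$ of $x$ in $X_k$ that contracts to $x$ within the $\epsilon$-ball of $X_k$. Take $V\subset U$ so small that $R(V\times I)\subset W$, $r(V)\subset V_0$, and $d(\cdot,Y)<\epsilon$ on $V$.

Deform the inclusion of $V$ to $gf$ along the paths $R_v$. Next deform $f|V$ into $cL_x$ by lifting the contraction of $V_0$ with $\tau$ fixed. Finally shrink $\tau$ to $0$. After composition with $g$, the last two stages stay in $W$ by Proposition \ref{P: cyl}(2). No point changes stratum before the last moment. Reversing time gives $c$.

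For an exit simplex $\sigma$ in $V$, the homotopy $c$ defines a cone $x*\sigma$ with first vertex $x$. This is an exit simplex in $W$ with the same last vertex as $\sigma$. Define $\alpha:\mathsf S_0(V;\mc G)\to\mc G(x)$ by $\alpha(z\cdot v)=c(v,\cdot)^*z$, and let $\alpha$ be zero in positive degrees. The cones on $1$-simplices show that $\alpha$ is a chain map. Coning is a chain homotopy between $\iota\alpha$ and the inclusion $\mathsf S_*(V)\to\mathsf S_*(W)$, so the cokernel of $\iota$ is pro-zero. Also $\alpha\iota$ is transport around a loop in $X_k$, so it is invertible. Hence $\iota$ is injective into $H_0(V;\mc G)$.
\end{proof}

Let $\mc F$ be a constructible sheaf and let $\sigma$ be an exit $a$-simplex, $a\geq1$. On $\Delta^a-e_0\cong\Delta^{a-1}\times(0,1]$, the sheaf $\sigma^*\mc F$ is constant along each interval, so it is pulled back from $\Delta^{a-1}$. Each germ of $\sigma^*\mc F$ at $e_0$ therefore extends uniquely over $\Delta^a$. This defines transport maps $\mc F_x\to\mc F_y$ along exit paths from $x$ to $y$, and they are compatible with exit $2$-simplices.

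\begin{lemma}\label{L: resolution}
Suppose that the stalks and transport maps of a constructible sheaf $\mc F$ of $\Lambda$-modules are the duals of those of a coefficient system $\mc G$. Then the sheafification of $W\mapsto\mathsf S_*(W;\mc G)^\vee$ is a resolution of $\mc F$.
\end{lemma}
\begin{proof}
The germs of a section of $\mc F$ over $W$ form a cocycle in $\mathsf S_0(W;\mc G)^\vee=\prod_{x\in W}\mc F_x$. This defines the augmentation. It is a quasi-isomorphism on stalks by Lemma \ref{L: cone}.
\end{proof}

\subsection{From chains to sheaves and back}

\begin{lemma}\label{L: descent}
Let $A_*$ be a chain theory, and let $\mc A^*$ be the sheafification of $A_*^\vee$. Then $A_*(W)^\vee\to R\Gamma(W;\mc A^*)$ is a quasi-isomorphism for every open set $W$.
\end{lemma}
\begin{proof}
Let $\{W_i\}$ be an ordered open cover of $W$. The total complex of the \v Cech double complex $\bigoplus_{i_0<\dots<i_m}A_*(W_{i_0}\cap\dots\cap W_{i_m})$ maps quasi-isomorphically to $A_*(W)$. For finite covers this follows by induction from the case of two sets, and for general covers by a directed union. Dually, $A_*(W)^\vee$ is quasi-isomorphic to its total \v Cech cochain complex for every cover.

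The sections of a bounded below injective resolution $\mc I^*$ of $\mc A^*$ have the same property. Hence so does the mapping cone $P^*$ of the presheaf map $A_*^\vee\to\mc I^*$. This cone is uniformly bounded below, and its cohomology presheaves have zero stalks. Suppose $b$ is the lowest degree in which one of them is nonzero. By the \v Cech spectral sequence, $H^b(P^*(W))\to\prod_iH^b(P^*(W_i))$ is injective for every cover of every $W$. But each class vanishes on the members of some cover, a contradiction.
\end{proof}

\begin{lemma}\label{L: dual}
Let $A_*$ be a nonnegatively graded complex of groups of cardinality at most $\kappa$. Then evaluation $A_*\to R\Hom_\Lambda(A_*^\vee,J)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
A group $A$ of cardinality at most $\kappa$ embeds in $J$, and the cokernel again has cardinality at most $\kappa$. So there is an exact sequence $0\to A\to J\to J\to\cdots$. Its dual is a free resolution $\cdots\to\Lambda\to\Lambda\to A^\vee\to0$. Applying $\Hom_\Lambda(\cdot,J)$ to the free modules returns $J\to J\to\cdots$. This proves the lemma for a single group, and hence for bounded complexes.

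In general, let $A_*^{(b)}$ be the quotient truncation of $A_*$ that retains the homology in degrees at most $b$. Then $A_*^\vee=\varinjlim_b(A^{(b)}_*)^\vee$. Therefore $R\Hom_\Lambda(A_*^\vee,J)\simeq\operatorname{holim}_bA_*^{(b)}\simeq A_*$.
\end{proof}

\subsection{The spectral sequence}

Choose $\kappa$ to bound the number of exit simplices in $X$ and the cardinalities of $C_*(X)$ and all the groups $\mc{IH}_b(x)$. By Proposition \ref{P: local} and Lemma \ref{L: dual},
$$\mc{IH}_b(x)=\Hom_\Lambda(\mc H^b_x,J).$$
The transport maps of $\mc H^b$ are $\Lambda$-linear. They are therefore the duals of unique maps that make $\mc{IH}_b$ a constructible coefficient system.

These maps do not depend on $J$. Indeed, transport along a path in an open set $W$ commutes with the maps to $h_b(W)$, and $\mc{IH}_b(x)\to h_b(W)$ is injective for small $W\ni x$. This determines transport along short paths, and so along all exit paths.

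\begin{theorem}\label{T: SS}
Let $O_0\supset O_1\supset\cdots$ be open subsets of $X$. For a chain theory $A_*$, write $\widehat A_*=\varprojlim_iA_*(O_0)/A_*(O_i)$. There is a first quadrant spectral sequence
$$E^2_{a,b}=H_a\big(\widehat{\mathsf S}_*(\mc{IH}_b)\big)\Longrightarrow H_{a+b}(\widehat C_*).$$
\end{theorem}
\begin{proof}
Let $\Phi$ be the family of closed subsets of $O_0$ that miss some $O_i$. For a bounded below complex $\mc K^*$ of sheaves of $\Lambda$-modules, put
$$\Theta(\mc K^*)=R\Hom_\Lambda\big(R\Gamma_\Phi(O_0;\mc K^*),J\big),$$
graded homologically. This contravariant functor takes distinguished triangles to distinguished triangles.

Let $A_*$ be a chain theory whose groups have cardinality at most $\kappa$. Lemma \ref{L: descent}, applied to $O_0$ and to each $O_i$, gives
$$R\Gamma_\Phi(O_0;\mc A^*)\simeq\varinjlim_i\,(A_*(O_0)/A_*(O_i))^\vee.$$
By Lemma \ref{L: dual}, $\Theta(\mc A^*)$ is then the homotopy limit of the tower $A_*(O_0)/A_*(O_i)$. The maps of this tower are onto, so $\Theta(\mc A^*)\simeq\widehat A_*$. Using Lemmas \ref{L: MV} and \ref{L: resolution}, we conclude that
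$$\Theta(\mc C^*)\simeq\widehat C_*,\qquad\Theta(\mc H^b)\simeq\widehat{\mathsf S}_*(\mc{IH}_b).$$

Let $\mc C^*_{\le b}\subset\mc C^*$ be the truncation that retains the cohomology sheaves in degrees at most $b$. Put $T_b=\Theta(\mc C^*_{\le b})$. This gives a tower with $T_{-1}=0$. The homotopy fiber of $T_b\to T_{b-1}$ is $\Theta(\mc H^b[-b])$. Its homology in degree $a+b$ is $H_a(\widehat{\mathsf S}_*(\mc{IH}_b))$, which vanishes for $a<0$. So the homology of the tower stabilizes in each degree.

The map $R\Gamma_\Phi(O_0;\mc C^*_{\le b})\to R\Gamma_\Phi(O_0;\mc C^*)$ is a cohomology isomorphism in degrees at most $b$. Its target is therefore the homotopy colimit of its sources, and $\operatorname{holim}_bT_b\simeq\Theta(\mc C^*)\simeq\widehat C_*$. The spectral sequence of the tower is the one required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: A}]
The local groups were identified in Proposition \ref{P: local}. In Theorem \ref{T: SS}, take $O_0=X$. For compact supports, take $O_i=\emptyset$ for $i>0$. For fiberwise compact supports, take $O_i=X-K_i$ and use \eqref{E: fc}.
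\end{proof}

\section{Neighborhoods}\label{S: nbhd}

Let $Y$ be a pure subset of an HSS $N=N^n$, and let $M$ be its holink cylinder. Put $B_k=Y\cup N^k$. Then $B_{-1}=Y$, $B_n=N$, and $B_k-B_{k-1}=S_k$. Let $j_k:S_k\to N$ be the inclusion, and let $j_{k!}$ denote extension by zero.

We will twice use the following observation. For the constant perversity $-c$, allowable simplices of dimension at most $c$ lie in the top stratum. Hence, in degrees less than $c$, intersection homology is the ordinary homology of the top stratum, with the same support condition.

\subsection{$IH^c_*$ of neighborhoods}

Let $\mc C^*$ be the complex of sheaves associated to a stratified fibration over $N$. Closed subsets of metric spaces are taut \cite[II.10.6]{Br}. So Lemma \ref{L: descent} and Corollary \ref{C: germ}(1) give
$$\H^*(Y;\mc C^*)=\varinjlim_{W\supset Y}h_*(W)^\vee\cong h_*(M)^\vee.$$
Under this identification,
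\begin{equation}\label{E: restriction}
\H^*(N;\mc C^*)\to\H^*(Y;\mc C^*)\quad\text{is the dual of}\quad g_*:h_*(M)\to h_*(N).
\end{equation}

The next theorem contains Theorem \ref{T: B}(1).

\begin{theorem}\label{T: inward}
The following are equivalent.
\begin{enumerate}
\item[(a)] $N$ is inwardly acyclic.
\item[(b)] $H^*(N;j_{k!}\mc L)=0$ for every $k$ and every local system $\mc L$ on $S_k$.
\item[(c)] $H^*(N;\mc F)\to H^*(Y;\mc F)$ is an isomorphism for every constructible sheaf $\mc F$.
\item[(d)] $IH^c_*(E_M)\to IH^c_*(E)$ is an isomorphism for every stratified fibration $E\to N$, every perversity, and all coefficients.
\item[(e)] The same holds whenever $E$ is a skeleton $N^k$.
\end{enumerate}
These conditions hold if $N$ is an NSDRN of $Y$.
\end{theorem}
\begin{proof}
For a closed set $B$, let $\mc F_B$ denote $\mc F|_B$ extended by zero. There are exact sequences
$$0\to j_{k!}(\mc F|_{S_k})\to\mc F_{B_k}\to\mc F_{B_{k-1}}\to0.$$
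So if the vanishing in (b) holds for all indices up to $k$, then $H^*(B_k;\mc F)\to H^*(Y;\mc F)$ is an isomorphism for every constructible $\mc F$. By the hypercohomology spectral sequence, the same is then true for bounded below complexes with constructible cohomology.

Taking $k=n$ gives (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(d) follows from the hypercohomology spectral sequence, Proposition \ref{P: local}, and \eqref{E: restriction}. Condition (e) is a special case of (d).

Note that $g^{-1}(S_k)=\hl(Y\cup S_k,Y)\times(0,1)$. On this space $g$ is homotopic, as a map to $S_k$, to $(\omega,t)\mapsto\omega(1)$. Assume (e). A local system on $S_k$ extends to $N_k$, since $S_k$ is a union of components of $N_k$. Apply (e) to $N^k$ with these coefficients and the constant perversity $-c$. We find that $g^{-1}(S_k)\to S_k$ is a homology isomorphism in degrees less than $c$. As $c$ is arbitrary, (a) follows.

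Now assume (a). We prove (b) by induction on $k$. Let $\mc L$ be a local system on $S_k$. Let $\mc C^*$ be the complex associated to the stratified fibration $S_k\to N$, where $S_k$ is unfiltered and has coefficients $\mc L$. Its cohomology is constructible by Proposition \ref{P: local}. Consider
$$\H^*(N;\mc C^*)\to\H^*(B_{k-1};\mc C^*)\to\H^*(Y;\mc C^*).$$
The composite is an isomorphism by (a) and \eqref{E: restriction}. The second map is an isomorphism by the induction hypothesis and the first paragraph. Hence the first map is an isomorphism.

The complex $\mc C^*$ vanishes off $B_k$. By local contractibility, it restricts on $S_k$ to a resolution of $\mc L^\vee$. So there is a distinguished triangle
$$j_{k!}\mc L^\vee\to\mc C^*\to\mc C^*_{B_{k-1}}\to,$$
and it follows that $H^*(N;j_{k!}\mc L^\vee)=0$. Every local system embeds in its double dual, so it has a right resolution by local systems of the form $\mc L^\vee$. Since $j_{k!}$ is exact, the vanishing holds for all local systems on $S_k$.

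The last statement of the theorem follows from Proposition \ref{P: cyl}(4).
\end{proof}

\subsection{$IH^\infty_*$ of neighborhoods}

In the next two proofs, $N$ is locally compact and separable, with a compact exhaustion $\{K_i\}$. All fiberwise compact chains are taken over $N$.

\begin{proof}[Proof of Theorem \ref{T: B}(2)]
By the long exact sequence of the pair, the map in question is an isomorphism in all degrees if and only if $IH^{fc}_*(E_{N-Y})=0$.

Suppose that $N$ is outwardly acyclic. Put $E^{(k)}=E_{N-B_{k-1}}$, so that $E^{(0)}=E_{N-Y}$ and $E^{(n+1)}=\emptyset$. It suffices to show that $IH^{fc}_*(E^{(k)},E^{(k+1)})=0$ for each $k$. Apply Theorem \ref{T: SS} to this pair, with $O_0=N-B_{k-1}$ and $O_i=O_0-K_i$. By \eqref{E: fc},
$$\widehat C_*=IC^{fc}_*(E^{(k)},E^{(k+1)}).$$
The two members of the pair agree over the open set $N-B_k$. So within $O_0$ the systems $\mc{IH}_b$ vanish off $S_k$.

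An exit simplex in $O_0$ whose last vertex is in $S_k$ lies entirely in $S_k$. Indeed, its points of top level are dense, and $S_k=N^k\cap O_0$ is closed in $O_0$. Therefore $\widehat{\mathsf S}_*(\mc{IH}_b)$ is the complex of singular chains in $S_k$ that are locally finite in $N$, with coefficients in the local system $\mc{IH}_b|_{S_k}$. This complex is exact by hypothesis. So $E^2=0$, and $\widehat C_*$ is exact.

For the converse, take $E=N^k$, with the constant perversity $-c$ and with coefficients extending a given local system on $S_k$. In degrees less than $c$, the group $IH^{fc}_*(E_{N-Y})$ is the homology of the complex in the definition of outward acyclicity. As $c$ is arbitrary, that complex is exact.
\end{proof}

By a \emph{homology manifold} we mean a space whose singular local homology sheaves vanish except in one degree $m$, where the sheaf $\mc O$ is locally isomorphic to $\Z$.

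\begin{proof}[Proof of Theorem \ref{T: B}(3)]
Let $\mc L$ be a local system on the homology $m$-manifold $S_k$. Regard $S_k$ as unfiltered of dimension $m$, with coefficients $\mc L\otimes\mc O$. The complex $\mc{IZ}^*$ of the stratified fibration $S_k\to N$ has stalk cohomology $H_{m-*}(S_k,S_k-x;\mc L\otimes\mc O)$. Its only nonzero cohomology sheaf is thus $j_{k!}\mc L$, in degree $0$. Since $N$ is finite dimensional, \cite[Theorem 3.5]{F} gives
$$H^a(N;j_{k!}\mc L)\cong H^{fc}_{m-a}(S_k;\mc L\otimes\mc O)\qquad\text{for all }a\in\Z.$$
Every local system on $S_k$ has the form $\mc L\otimes\mc O$. So outward acyclicity is equivalent to condition (b) of Theorem \ref{T: inward}.
\end{proof}

\subsection{The spectral sequences of a neighborhood}

For $y\in Y$, let $L$ be the local holink of $N$ at $y$, and let $L^T\subset L$ consist of the paths that lie in $Y$. The cone $cL$ carries the filtration pulled back from $N$.

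\begin{corollary}\label{C: nbhd}
If $N$ is inwardly acyclic, there are first quadrant spectral sequences
\begin{align*}
H_a(Y;IH^c_b(cL))&\Longrightarrow IH^c_{a+b}(N),\\
H_a(Y;IH^c_b(L-L^T))&\Longrightarrow IH^c_{a+b}(N-Y).
\end{align*}
If $N$ is outwardly acyclic, there is a first quadrant spectral sequence
$$H^\infty_a(Y;IH^c_b(cL,cL-cL^T))\Longrightarrow IH^\infty_{a+b}(N).$$
If $N$ is an MHSS, either hypothesis gives all three.
\end{corollary}
\begin{proof}
Apply Theorem \ref{T: A} to the stratified fibrations $N\to N$ and $N-Y\to N$. By Lemmas \ref{L: resolution} and \ref{L: descent}, used on both $N$ and $Y$, the dual of $H_a(Y;\mc{IH}_b)\to H_a(N;\mc{IH}_b)$ is the restriction $H^a(N;\mc H^b)\to H^a(Y;\mc H^b)$. This is an isomorphism by Theorem \ref{T: inward}(c), which gives the first two spectral sequences.

For the third, apply Theorem \ref{T: A} to the pair $(N,N-Y)$. Its coefficient systems vanish off $Y$, and an exit simplex whose last vertex is in $Y$ lies in $Y$. The abutment is $IH^\infty_*(N,N-Y)$, which is $IH^\infty_*(N)$ by Theorem \ref{T: B}(2). The last statement follows from Theorem \ref{T: B}(3).
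\end{proof}

If $N$ is a topological pseudomanifold, the limits defining the local groups may be taken over distinguished neighborhoods. One may then take $L$ to be the geometric link and $L^T=L\cap Y$. In contrast with \cite[Theorem 7.2]{F}, no NSDRN of $L^T$ in $L$ is needed.

\section{The sheaves $\mc{IZ}^*$}\label{S: IZ}

In this section, $X$ is a locally compact, separable, finite dimensional HSS. Its strata are then Euclidean neighborhood retracts. Let $p:E\to X$ be a stratified fibration, and let $\ell$ be the filtered dimension of $E$.

The complex $\mc{IZ}^*_E$ is the sheafification of $W\mapsto IC^c_{\ell-*}(E,E-\overline{p^{-1}(W)})$. For a pair of stratified fibrations in which lifts can be chosen to preserve $E'$, one sets $\mc{IZ}^*_{E,E'}=\mc{IZ}^*_E/\mc{IZ}^*_{E'}$. In the pairs below, $E'$ is open. The hypercohomology of this complex is $IH^{fc}_{\ell-*}(E,E')$, and its stalk cohomology is $IH^c_{\ell-*}(E,E'\cup(E-p^{-1}(x)))$ \cite[Theorem 3.13, Proposition 3.15]{F}.

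The following proposition extends \cite[Theorem 6.8]{F}. It shows that the last isomorphism of \eqref{E: friedman} needs no retraction.

\begin{proposition}\label{P: restrict}
If $Y\subset X$ is pure, then $\mc{IZ}^*_E|_Y$ is quasi-isomorphic to $\mc{IZ}^*_{E_M,E_{M-Y}}$, and
$$IH^{fc}_*(E,E_{X-Y})\cong IH^{fc}_*(E_M,E_{M-Y}).$$
\end{proposition}
\begin{proof}
For $A=X$ or $A=M$, let $\mc Q^*_A$ be the complex of sheaves on $Y$ associated to $V\mapsto IC^c_{\ell-*}(E_A,E_{A-V})$. Since chains have compact support, its stalk at $y$ is $IC^c_{\ell-*}(E_A,E_{A-y})$. The quotient maps and $g$ give
$$\mc{IZ}^*_E|_Y\to\mc{IZ}^*_{E,E_{X-Y}}|_Y\to\mc Q^*_X\xleftarrow{\ g\ }\mc Q^*_M\leftarrow\mc{IZ}^*_{E_M,E_{M-Y}}.$$
The map induced by $g$ is a quasi-isomorphism by Corollary \ref{C: germ}(3). The others are quasi-isomorphisms by the stalk formula above, since $X-Y\subset X-y$ and $(M-Y)\cup(M-\pi^{-1}(y))=M-y$. The complex $\mc{IZ}^*_{E,E_{X-Y}}$ has no stalk cohomology off $Y$. Taking hypercohomology gives the second statement.
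\end{proof}

\begin{proof}[Proof of Theorem \ref{T: C}]
Let $S$ be a stratum. For the stratified fibration $S\to X$ with integer coefficients, the cohomology sheaves of $\mc{IZ}^*_S|_S$ are the local homology sheaves of $S$. So the condition is necessary.

Conversely, suppose that the local homology sheaves $\mc O_i$ of $S=X_k$ are locally constant. On a locally contractible metric space, locally constant sheaves are closed under kernels, cokernels and extensions. By Proposition \ref{P: restrict} with $Y=X^k$, it therefore suffices to show that $\mc{IZ}^*_P|_S$ has locally constant cohomology for the two stratified fibrations $P=E_M$ and $P=E_{M-Y}$ over $Y$.

Let $O\subset S$ be an open set that contracts in $S$ to a point, and let $F$ be the fiber of $P$ at that point. By excision and Corollary \ref{C: trivial}, the cohomology sheaves of $\mc{IZ}^*_P|_O$ are associated to the presheaves
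$$V\mapsto IH^c_{\ell-*}((O,O-\overline V)\times F).$$

For an unfiltered space $A$, consider the cross product
$$C^{\mathrm{sing}}_*(A;\Z)\otimes IC^c_*(F)\to IC^c_*(A\times F);$$
see \cite{Ki} and \cite[\S\S5.2, 6.3]{F20}. The homology of each side is homotopy invariant in $A$, has Mayer--Vietoris sequences, and commutes with directed unions of open sets. So the cross product is a quasi-isomorphism for convex open subsets of Euclidean space, then for finite unions of these, and then for all open subsets. By naturality it is a quasi-isomorphism for retracts of such sets, which include the open subsets of $S$.

Sheafifying the resulting K\"unneth sequences gives exact sequences on $O$:
$$0\to\bigoplus_{i+j=m}\mc O_i\otimes IH^c_j(F)\to\mc H^{\ell-m}(\mc{IZ}^*_P)\to\bigoplus_{i+j=m-1}\operatorname{Tor}(\mc O_i,IH^c_j(F))\to0.$$
The outer terms are locally constant, and hence so is the middle one.
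\end{proof}

\section{Examples}\label{S: ex}

We first show that Theorem \ref{T: A} needs both of Quinn's axioms.

\begin{example}
Let $X=(\R\times0)\cup(0\times[0,\infty))$, with closed stratum $\R\times0$. This stratum is forward tame, but the holink evaluation is not a fibration. Let $E$ be the open stratum. Then $\mc{IH}_0$ is $\Z$ at the origin and $0$ at the other points of $\R\times 0$. The local groups do not form a constructible coefficient system.
\end{example}

\begin{example}
Let $X$ be the Hawaiian earring, with the common point of the circles as closed stratum. Only forward tameness fails. Let $E=X$, unfiltered. The groups $H_*(E_{cL_x})$ form the constant system $\Z$ in degree $0$. Every exit simplex lies in one circle, so $\mathsf S_*(X;\Z)$ is the union of the complexes of the finite subwedges. These subwedges are HSSs, so by Theorem \ref{T: A} the homology of $\mathsf S_*(X;\Z)$ is countable. But $H_1(E)$ is uncountable.
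\end{example}

Without the manifold hypothesis, the two acyclicity conditions are independent.

\begin{example}
Let $N=[0,1]$, with closed stratum $Y=\{0\}$. Then $N$ is inwardly acyclic. It is not outwardly acyclic, since $N$ is compact and $H_0((0,1])\ne0$.

Now attach $S^1\times[0,\infty)$ to $N$ by identifying one point of $S^1\times0$ with $1$. The new open stratum has the homotopy type of a circle, while the holink is contractible. So the new space is not inwardly acyclic. It is outwardly acyclic, because each $S^1\times(t,\infty)$ includes into the open stratum by a homotopy equivalence.
\end{example}

Finally, Theorem \ref{T: B} goes beyond both of Friedman's hypotheses even for PL pseudomanifolds.

\begin{example}\label{X: mazur}
Let $C$ be a compact contractible $4$-manifold whose boundary $\Sigma$ is not simply connected \cite{Ma}. Form the interior connected sum $C\,\#\operatorname{int}C$, and cone off its boundary $\Sigma$. Let $N$ be the result, and let $Y$ be the cone point.

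The stratum $N-Y$ deformation retracts to the connecting sphere $S^3$. The holink is homotopy equivalent to $\Sigma$, and $\Sigma\to N-Y$ is an integral homology equivalence with simply connected target. So $N$ is inwardly acyclic, and therefore also outwardly acyclic. All the isomorphisms in \eqref{E: friedman} hold.

However, $N$ is not an NSDRN, by Proposition \ref{P: cyl}(4). Nor is it outwardly stratified tame. That property would allow us to push $S^3$, within $N-Y$, into the collar $\Sigma\times\R$ at the end of $N$. This would give a map $S^3\to\Sigma$ of degree $\pm1$, which is impossible because such a map is onto on fundamental groups.
\end{example}

\section{Properties of holink cylinders}\label{S: cyl}

It remains to prove Proposition \ref{P: cyl}. The construction adapts that of \cite[Appendix]{F03} to the case in which $R$ need not keep $U$ inside itself. A function into $M$ is continuous if its composite with $(\pi,\tau)$ is continuous and its restriction to the preimage of $M-Y$ is continuous.

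\begin{proof}[Proof of Proposition \ref{P: cyl}]
(1) Consider a lifting problem for $\pi$. Over the preimage of $M-Y$, lift the holink coordinate by (H2) and hold $\tau$ fixed. Over the preimage of $Y$, use the given homotopy. The result is continuous by the criterion just stated.

(2) The function $s\mapsto s+\operatorname{diam}\omega([0,s])$ is jointly continuous in $(\omega,s)$. It increases strictly from $0$ to a value at least $1$. Let $\lambda(\omega,t)$ be the unique $s$ at which it equals $t$. Then $\lambda$ is continuous and positive, and $\omega([0,\lambda])$ lies within distance $t$ of $\omega(0)$. This gives the stated inequality, which in turn shows that $g$ is continuous at the points of $Y$.

(3) For $x\in U-Y$ we have $gf(x)=R(x,\lambda(f(x)))$. Increase the second coordinate linearly to $1$. This homotopy extends continuously by the identity on $Y$, since $R$ is continuous and fixes $Y$, and $I$ is compact.

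For the other composite we use a sliding construction. Given $\eta\in\hl_s(U,Y)$, define a square in $X$ by
$$Q(u,v)=R(\eta(u),v).$$
Then $Q(u,v)\in Y$ when $uv=0$. Otherwise $Q(u,v)$ lies off $Y$, in the stratum of $\eta(1)$. Move a point from $(1,0)$ through $(0,0)$ to $(0,1)$ along the edges of the square, and restrict $Q$ to the segment from this point to $(1,1)$. This gives a stratum-preserving path in $\hl_s(X,Y)$ from $R_{\eta(1)}$ to $\eta$. It depends continuously on $\eta$, and all its initial points lie in $r(\eta(I))$.

Let $M'=\{m\mid\tau(m)<d(\pi(m),X-U)\}$, with $M'=M$ if $U=X$. For $(\omega,t)\in M'$, put $\lambda=\lambda(\omega,t)$ and $\eta(u)=\omega(\lambda u)$. Then $\eta$ lies in $U$, and
$$fg(\omega,t)=\big(R_{\eta(1)},\,d(\eta(1),Y)\big).$$
Slide $R_{\eta(1)}$ to $\eta$, and then stretch $\eta$ to $\omega$. At the same time, move the second coordinate linearly to $t$. Throughout this homotopy, $\tau$ stays in $(0,t]$ and $\pi$ stays in $r(\eta(I))$. As $(\omega,t)$ tends to $y\in Y$, the sets $\eta(I)$ shrink to $y$. So the homotopy extends continuously by the identity on $Y$.

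(4) The map $x\mapsto R_x$ is a section of evaluation at $1$. If $U=X$, the sliding construction applies to every $\eta\in\hl_s(X,Y)$ and shows that this section is a stratum-preserving homotopy inverse.
\end{proof}

\end{document}
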